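\documentclass{amsart}

\usepackage[mathcal]{euscript}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LS}{\mathcal{LS}}
\newcommand{\SSet}{\mathcal{SS}}
\newcommand{\pro}{\textup{pro-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[An exact limit and the model structure for pro-spaces]
{An exact limit functor and the model structure on pro-simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55U35, 18N40; Secondary 55P55, 14F35}
\keywords{Model structures, pro-spaces, reduced powers}

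\begin{abstract}
We give a short proof of Isaksen's theorem that pro-simplicial sets form a
proper simplicial model category, not cofibrantly generated, whose weak
equivalences are defined by pro-local systems of homotopy groups. The proof
uses an explicit functor from pro-spaces to simplicial sets, built from
iterated reduced powers, that preserves finite limits and levelwise
fibrations and detects weak equivalences. It reduces the homotopical content
of the theorem to the model structure on simplicial sets.
\end{abstract}

\maketitle

\section{Introduction}

A pro-space is a small cofiltered system of simplicial sets. Pro-spaces form
a category $\pro\SSet$ with
$$\Hom(X,Y)=\lim_s\colim_t\Hom(X_t,Y_s).$$
Artin and Mazur \cite{AM} compared pointed connected pro-spaces by means of
their pro-homotopy groups. Grossman \cite{G1} fitted equivalences of this
kind into a model structure for towers. Edwards and Hastings \cite{EH}
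treated all pro-spaces, but their ``strict'' structure has fewer weak
equivalences.

Isaksen \cite[Theorem 6.4]{I1} obtained a model structure on all of
$\pro\SSet$ with the desired weak equivalences. A pro-space may have no
points, so he defined them using local systems of homotopy groups. His proof
uses the strict structure, obstruction theory in the fibers of a chain of
fibrations, and several reindexing arguments. The argument for right
properness needs a correction, as he points out in \cite[Section 4]{I2}.

Fausk and Isaksen \cite{FI} later gave an axiomatic construction that avoids
basepoints. They define a weak equivalence to be a map that, for each $n$, is
isomorphic to a levelwise $n$-equivalence. One can also localize the strict
structure, as in \cite{CI} or \cite{J2}. To recover Isaksen's theorem along
these routes, one must still identify the weak equivalences with those
defined by local systems. In \cite[Theorem 7.3]{I1} that identification is
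deduced from the original model structure.

This paper proves the theorem, with its original definitions, by supplying
the missing points. For a directed set $I$, let $TS$ be the set of germs at
infinity of functions from $I$ to a set $S$, and put
$$\Gamma X=\colim_k\,\lim_s\,T^k(X_s).$$
Like the inverse limit, $\Gamma$ preserves finite limits. Unlike it, $\Gamma$
preserves surjections of systems indexed by $I$. The reason is that any
family of elements, compatible or not, becomes a compatible family after one
more application of $T$. It follows that $\Gamma$ commutes with homotopy
groups, and we obtain our main tool (Theorem \ref{thm:detect}):
\begin{quote}
\emph{A map $f$ of pro-spaces indexed by $I$ is a weak equivalence if and
only if $\Gamma\Ex^\infty f$ is a weak equivalence of simplicial sets.}
\end{quote}

The two-out-of-three axiom, the retract axiom for weak equivalences, and
right properness now follow from the same facts for simplicial sets. The
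lifting property that is the main difficulty in \cite{I1} comes from the fact
that a trivial Kan fibration lifts against $\partial\Delta^m\to\Delta^m$. We
need no obstruction theory, exact sequences, or changes of basepoint. We do
not use the strict structure or any result of \cite{I1} or \cite{FI}. Nor do
we ever have to find a level representation with two prescribed properties,
because the criterion applies to every level representation.

The functor $\Gamma$ has several precedents. For $I=\N$, the term
$\lim_sT(X_s)$ is Brown's functor \cite{Br} in the form given by Grossman
\cite{G2}, who showed that it detects isomorphisms of towers of groups; see
also \cite{DS}. Hern\'andez Paricio \cite{HP} used a simplicial version of it
to prove Whitehead theorems. Exactness obtained by enlarging sets is familiar
from nonstandard homology \cite{Mc}. Transporting homotopy theory along a
conservative exact functor is a method of Van Osdol \cite{VO}, Jardine
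\cite{J1}, and Low \cite{L}, who obtain such functors abstractly from
theorems of Barr; see \cite{Ba}. What appears to be new here is the iteration
of $T$, which handles arbitrary index sets by an elementary formula, and its
use in constructing the model structure. From \cite{I1} we keep the
co-$n$-fibrations, the inductive factorization (which goes back to
\cite{EH}), the plan of lifting one skeleton at a time, the constructions of
coproducts and tensors, and the idea of the example in Section
\ref{sctn:cofibgen}. The further results of \cite{I1}, such as the
cohomological description of weak equivalences, are not treated.

Sections \ref{sctn:pro} and \ref{sctn:ss} collect background, and Section
\ref{sctn:structure} states the theorem. Sections \ref{sctn:limit} and
\ref{sctn:we} study $\Gamma$. Sections
\ref{sctn:lift}--\ref{sctn:cofibgen} verify the remaining assertions. Our
reference for model categories is \cite{H}, except that, as in \cite{I1},
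factorizations in $\pro\SSet$ are not required to be functorial.

\section{Preliminaries on Pro-Categories}
\label{sctn:pro}

An \emph{index set} is a directed poset with no maximal element in which each
element has finitely many predecessors. A system $X$ has structure maps
$X_t\to X_s$ for $t\geq s$, written $x\mapsto x|_s$. A \emph{level map} is a
natural transformation of systems. We regard objects of a category $\C$ as
constant objects of $\pro\C$, and we use three standard facts.

\begin{enumerate}
\item[(P1)] A finite diagram without loops in $\pro\C$ is isomorphic to a
diagram of level maps over one index set \cite[Appendix 3.3]{AM},
\cite[I.8.1.6]{SGA}. (A maximal element of $I$ is avoided by passing to
$I\times\N$.)
\item[(P2)] If $\C$ has finite limits and colimits, then so does $\pro\C$,
and for diagrams of level maps they are formed levelwise. Cofiltered limits
exist in $\pro\C$ \cite[Appendix 4]{AM}.
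\item[(P3)] A level map $f:X\to Y$ is an isomorphism in $\pro\C$ if and only
if for every $s$ there are $t\geq s$ and a \emph{diagonal} $Y_t\to X_s$ whose
composites with $f_t$ and $f_s$ are the structure maps
\cite[II.2.2]{MS}.
\end{enumerate}

\begin{definition}
A level map $f:X\to Y$ of systems of sets is \emph{eventually surjective} if
for every $s$ there is $t\geq s$ such that $Y_t\to Y_s$ lands in $f_s(X_s)$.
It is \emph{eventually injective} if for every $s$ there is $t\geq s$ such
that $f_t(x)=f_t(x')$ implies $x|_s=x'|_s$. The latter says that
$X\to X\times_YX$ is eventually surjective.
\end{definition}

\begin{lemma}
\label{lem:iso}
A level map $f$ of systems of sets is a pro-isomorphism if and only if it is
eventually injective and eventually surjective.
\end{lemma}

\begin{proof}
The diagonals of (P3) give both conditions. Conversely, given $s$, choose
$r\geq s$ so that $X_r\to X_s$ factors through $f_r(X_r)$, and then $t\geq r$
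so that $Y_t\to Y_r$ lands in $f_r(X_r)$. The composite
$Y_t\to f_r(X_r)\to X_s$ is a diagonal.
\end{proof}

\begin{lemma}
\label{lem:mono}
A map of pro-spaces is isomorphic to a levelwise injection if and only if it
is a monomorphism. In that case the injection may be taken over an index set.
\end{lemma}

\begin{proof}
If $f:X\to Y$ is a levelwise injection, then $X\to X\times_YX$ is an
isomorphism by (P2), so $f$ is a monomorphism. Conversely, represent a
monomorphism $f$ by a level map over an index set. The two projections
$X\times_YX\to X$ are equal in $\pro\SSet$. Thus for each $s$ there is
$t\geq s$ such that $X_t\to X_s$ factors through $f_t(X_t)$. By (P3), the map
$X\to\{f_s(X_s)\}$ is an isomorphism, and $\{f_s(X_s)\}\to Y$ is a levelwise
injection.
\end{proof}

\begin{lemma}
\label{lem:complete}
The category $\pro\SSet$ is complete and cocomplete.
\end{lemma}

\begin{proof}
By (P2), only coproducts remain to be constructed. Given $X^\alpha$ indexed
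by $I_\alpha$, form the system $\{\coprod_\alpha X^\alpha_{s_\alpha}\}$
indexed by $\prod_\alpha I_\alpha$. Its maps to a simplicial set $K$ form the
set
$$\colim_{(s_\alpha)}\prod_\alpha\Hom(X^\alpha_{s_\alpha},K)
=\prod_\alpha\Hom(X^\alpha,K).$$
Taking the limit over $K=Y_s$ gives the universal property for any $Y$.
\end{proof}

\section{Preliminaries on Simplicial Sets}
\label{sctn:ss}

We use Quillen's proper simplicial model structure on $\SSet$, with its
functorial factorizations. Write $R$ for Kan's functor $\Ex^\infty$. It
preserves finite limits and fibrations, $RK$ is a Kan complex, and the
natural map $K\to RK$ is a weak equivalence that is bijective on vertices
\cite[III.4]{GJ}.

Let $VK$ be the set of vertices of $K$. Put $G_0K=\pi_0K$, and put
$G_nK=\coprod_{x\in VK}\pi_n(K,x)$ for $n\geq1$. A map $g:K\to L$ induces
maps of sets
$$\theta_0(g):G_0K\to G_0L,\qquad
\theta_n(g):G_nK\to VK\times_{VL}G_nL\quad(n\geq1).$$
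It is a weak equivalence exactly when all the $\theta_n(g)$ are bijective;
this formulation is taken from \cite{J1}. Note that $\theta_n(Rg)=\theta_n(g)$.

\begin{definition}
For $n\geq-1$, a \emph{co-$n$-fibration} is a Kan fibration with the right
lifting property for $\partial\Delta^m\to\Delta^m$ for all $m>n$. Thus the
co-$(-1)$-fibrations are the trivial fibrations.
\end{definition}

\begin{lemma}
\label{lem:ss-factor}
Every map of simplicial sets factors as an injection $i$ followed by a
co-$n$-fibration, with $\theta_k(i)$ bijective for $0\leq k<n$.
\end{lemma}

\begin{proof}
Apply the small object argument to the horn inclusions and the maps
$\partial\Delta^m\to\Delta^m$ with $m>n$. Filling horns preserves the weak
homotopy type, and attaching cells of dimension greater than $n$ preserves
$\pi_k$ for $k<n$.
\end{proof}

\section{Model Structure}
\label{sctn:structure}

We recall the definitions of \cite{I1}. A local system on a simplicial set
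$K$ is a functor from its fundamental groupoid to groups. An example is
$\Pi_nK:x\mapsto\pi_n(K,x)$ for $n\geq1$. For a pro-space $X$, an object of
$\LS(X)$ is a local system on some $X_s$. A morphism is a map between the
pullbacks to some $X_u$, and two such maps are identified if they agree at a
later level. The $\Pi_nX_s$ form an object $\Pi_nX$ of $\pro\LS(X)$.

A map $f:X\to Y$ induces a pullback functor $f^*:\LS(Y)\to\LS(X)$ and a map
$\Pi_nX\to f^*\Pi_nY$. These constructions are functorial, so the following
definition depends only on the isomorphism class of $f$.

\begin{definition}
\label{defn:classes}
A map $f:X\to Y$ of pro-spaces is
\begin{enumerate}
\item[(a)] a \emph{weak equivalence} if $\pi_0f$ is an isomorphism of
pro-sets and, for each $n\geq1$, the map $\Pi_nX\to f^*\Pi_nY$ is invertible
in $\pro\LS(X)$;
\item[(b)] a \emph{cofibration} if it is isomorphic to a levelwise injection;
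\item[(c)] a \emph{fibration} if it has the right lifting property for the
\emph{trivial cofibrations}, that is, the maps satisfying both (a) and (b).
\end{enumerate}
\end{definition}

\begin{theorem}[Isaksen]
\label{thm:main}
With these three classes, $\pro\SSet$ is a proper simplicial model category.
It is not cofibrantly generated.
\end{theorem}

\begin{proof}
Lemma \ref{lem:complete} provides limits and colimits. Cofibrations are the
monomorphisms by Lemma \ref{lem:mono}, and fibrations are defined by a
lifting property, so both classes are closed under retracts. Corollary
\ref{cor:we} gives the retract and two-out-of-three axioms for weak
equivalences. Factorization and lifting are Proposition \ref{prop:axioms}.
The simplicial structure, properness, and the last assertion are Propositions
\ref{prop:simp}, \ref{prop:proper}, and \ref{prop:cofibgen}.
\end{proof}

\section{An Exact Limit}
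\label{sctn:limit}

Fix an index set $I$. For a set $S$, form the reduced power
$$TS=\colim_{u\in I}\prod_{t\geq u}S.$$
An element is a function $t\mapsto x_t\in S$ defined for all large $t$, and
two functions are identified if they agree for all large $t$. The functor $T$
preserves finite limits, surjections, and the empty set. Hence it and its
iterates $T^k$ preserve injections, images, and disjointness of subsets.
Constant functions give a natural map $\delta:S\to TS$.

\begin{definition}
For a pro-set $X$, let
$$\Gamma X=\colim_{k\geq0}\,\lim_s\,T^k(X_s),$$
where the colimit is taken along $\delta:T^k(X_s)\to T(T^k(X_s))$. For a
pro-space, apply this formula in each simplicial degree.
\end{definition}

Each term $\lim_sT^k(X_s)$ is functorial for all maps of pro-sets, so
$\Gamma$ is a functor on the whole pro-category. It depends on $I$. In each
application, $I$ will be the index set of the level maps under discussion.

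\begin{proposition}
\label{prop:exact}
The functor $\Gamma$ preserves finite limits of systems of sets indexed by
$I$. If $f:X\to Y$ is a level map of such systems, then
\begin{enumerate}
\item[(a)] $\Gamma f$ is surjective if and only if $f$ is eventually
surjective;
\item[(b)] $\Gamma f$ is bijective if and only if $f$ is a pro-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Finite limits commute with $T$, with limits, and with filtered colimits. This
proves the first claim.

Suppose we are given elements $z_t\in T^k(X_t)$ for all large $t$, not
necessarily compatible. For each $s$, the function $t\mapsto z_t|_s$ defines
an element of $T(T^k(X_s))$. These elements are compatible as $s$ varies, so
they define
$$\langle z\rangle\in\lim_sT^{k+1}(X_s).$$
The construction commutes with level maps. If $z$ was already a compatible
family, then $\langle z\rangle=\delta z$.

Let $f$ be eventually surjective, and represent an element of $\Gamma Y$ by
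$y\in\lim_sT^k(Y_s)$. Each $y_s$ comes from $T^k(Y_t)$ for every $t\geq s$,
so it lies in $T^k(f_s(X_s))$. Choose $z_s\in T^k(X_s)$ mapping to $y_s$.
Then $f\langle z\rangle=\langle y\rangle=\delta y$, so $\Gamma f$ is
surjective.

Suppose instead that $f$ fails to be eventually surjective at $s$, and let
$D=Y_s\setminus f_s(X_s)$. For each $t\geq s$, choose $y_t\in Y_t$ with
$y_t|_s\in D$. For every $k\geq1$, the $s$-component of
$\delta^{k-1}\langle y\rangle$ lies in $T^kD$, which is disjoint from
$T^k(f_s(X_s))$. So $\langle y\rangle$ is not in the image of $\Gamma f$.
This proves (a).

Applying (a) to $X\to X\times_YX$ shows that $\Gamma f$ is injective if and
only if $f$ is eventually injective. Now (b) follows from Lemma
\ref{lem:iso}.
\end{proof}

A finite simplicial set $K$ is a finite colimit of simplices. For a pro-space
$X$ indexed by $I$, we therefore have
$\Hom(K,\Gamma X)=\Gamma\{\Hom(K,X_s)\}$.

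\begin{corollary}
\label{cor:lift}
Let $f:X\to Y$ be a level map of pro-spaces indexed by $I$, and let $K\to L$
be a map of finite simplicial sets. Then $\Gamma f$ has the right lifting
property for $K\to L$ if and only if for every $s$ there is $t\geq s$ such
that the dashed lift exists whenever the left square below commutes:
$$\xymatrix{
K\ar[r]\ar[d] & X_t\ar[r]\ar[d] & X_s\ar[d]\\
L\ar[r]\ar@{-->}[urr] & Y_t\ar[r] & Y_s.}$$
In particular, $\Gamma$ takes levelwise fibrations to fibrations, and systems
of Kan complexes to Kan complexes.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:exact}(a) to the level map
$$\Hom(L,X_s)\to\Hom(K,X_s)\times_{\Hom(K,Y_s)}\Hom(L,Y_s).$$
For the last sentence, let $K\to L$ run over the horn inclusions and take
$t=s$.
\end{proof}

\section{Weak Equivalences}
\label{sctn:we}

We first restate Definition \ref{defn:classes}(a) in terms of pro-sets. For a
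level map $f$, write $\theta_n(f)$ for the level map $\{\theta_n(f_s)\}$.

\begin{lemma}
\label{lem:theta}
A level map $f:X\to Y$ is a weak equivalence if and only if $\theta_n(f)$ is
an isomorphism of pro-sets for every $n\geq0$.
\end{lemma}

\begin{proof}
The two conditions agree for $n=0$. Fix $n\geq1$, and consider the local
systems $A_s=\Pi_nX_s$ and $B_s=f_s^*\Pi_nY_s$ on $X_s$. Then $\theta_n(f_s)$
is the map induced by $A_s\to B_s$ on the disjoint unions of their values.

Suppose that $A\to B$ is invertible in $\pro\LS(X)$. Given $s$, (P3) yields a
diagonal $B_t\to A_s$ in $\LS(X)$. For some $u\geq t$, this map is defined on
$X_u$ and satisfies its two identities there. Composing it with $B_u\to B_t$
and taking disjoint unions gives a diagonal for $\theta_n(f)$ from level $u$
to level $s$.

Conversely, suppose that $\theta_n(f)$ is a pro-isomorphism. Given $s$,
choose $t\geq r\geq s$ for $\theta_n(f)$ as in the proof of Lemma
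\ref{lem:iso}. Let $M$ be the image of $A_r\to B_r$, a local system on $X_r$.
By the choice of $r$, the map $A_r\to A_s$ factors through $M$. By the choice
of $t$, the map $B_t\to B_r$ lands in $M$. The composite $B_t\to M\to A_s$ is
a diagonal in $\LS(X)$, so (P3) applies.
\end{proof}

Define $\Phi X=\Gamma\{RX_s\}$. This is a functor $\pro\SSet\to\SSet$. On
systems indexed by $I$, it preserves finite limits and takes levelwise
fibrations to fibrations, since both $R$ and $\Gamma$ do.

\begin{theorem}
\label{thm:detect}
A level map $f$ of pro-spaces indexed by $I$ is a weak equivalence if and
only if $\Phi f$ is a weak equivalence of simplicial sets.
\end{theorem}

\begin{proof}
We claim that $G_n\Gamma X\cong\Gamma G_nX$ for a system $X$ of Kan
complexes, naturally and compatibly with the projections to vertices. Put
$$S=\Delta^n/\partial\Delta^n,\qquad
H=(\Delta^n\times\Delta^1)/(\partial\Delta^n\times\Delta^1)$$
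if $n\geq1$, and put $S=\Delta^0$ and $H=\Delta^1$ if $n=0$. For a Kan
complex $K$, the set $G_nK$ is the quotient of $\Hom(S,K)$ in which two maps
are identified exactly when they are the two ends of a map $H\to K$. In other
words, it is characterized by having surjections
$$\Hom(S,K)\to G_nK,\qquad
\Hom(H,K)\to\Hom(S,K)\times_{G_nK}\Hom(S,K).$$
Take $K=X_s$ and apply $\Gamma$, which preserves surjections and pullbacks
and commutes with $\Hom(S,-)$ and $\Hom(H,-)$. The result exhibits
$\Gamma G_nX$ as the same quotient of $\Hom(S,\Gamma X)$. Since $\Gamma X$ is
a Kan complex, this proves the claim.

Consequently $\theta_n(\Phi f)\cong\Gamma\theta_n(Rf)=\Gamma\theta_n(f)$. By
Proposition \ref{prop:exact}(b), this map is bijective if and only if
$\theta_n(f)$ is a pro-isomorphism. Now apply Lemma \ref{lem:theta}.
\end{proof}

\begin{corollary}
\label{cor:we}
Weak equivalences satisfy the two-out-of-three axiom. They are closed under
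retracts and under levelwise product with a simplicial set $K$.
\end{corollary}

\begin{proof}
By (P1), represent the two or three maps being compared by level maps over
one index set. The functor $\Phi$ preserves composites and retracts, and
$\Phi(f\times K)=\Phi f\times\Phi K$. So each statement follows from its
counterpart in $\SSet$.
\end{proof}

\section{Lifting and Factorization Axioms}
\label{sctn:lift}

\begin{proposition}
\label{prop:key}
Every cofibration $j:A\to X$ of pro-spaces has the left lifting property for
trivial fibrations of simplicial sets. If $j$ is a trivial cofibration, it
has the left lifting property for all co-$n$-fibrations of simplicial sets.
\end{proposition}

\begin{proof}
Take $j$ to be a levelwise injection over an index set. A commutative square
from $j$ to a map $p:E\to B$ of simplicial sets is represented by a
commutative square from some $j_s$ to $p$. If $p$ is a trivial fibration,
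this square has a lift, which proves the first statement. Now let $j$ be
trivial and let $p$ be a co-$n$-fibration.

Factor $j$ functorially at each level as a trivial cofibration $A\to N$
followed by a fibration $N\to X$. Put $Y=X\times_{RX}RN$, so that $j$ factors
as
$$A\xrightarrow{\ a\ }Y\xrightarrow{\ q\ }X.$$
By right properness of $\SSet$, each $Y_t\to RN_t$ is a weak equivalence.
Hence so are $N_t\to Y_t$ and $a_t$. Also $a_t$ is injective, because $j_t$
is. Thus $a$ is a levelwise trivial cofibration.

The map $N\to X$ is a weak equivalence by Corollary \ref{cor:we}, so
$\Phi N\to\Phi X$ is a trivial fibration by Theorem \ref{thm:detect}. Its
base change $\Gamma q$ is then a trivial fibration too. By Corollary
\ref{cor:lift}, we can choose indices
$$s=t_{n+1}\leq t_n\leq\dots\leq t_0=t$$
such that, for $0\leq m\leq n$, every square from
$\partial\Delta^m\to\Delta^m$ to $q_{t_m}$ acquires a lift at level
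$t_{m+1}$.

Let $X^{(m)}$ be the union of $A_t$ and the $m$-skeleton of $X_t$, with
$X^{(-1)}=A_t$. For $-1\leq m\leq n$, we construct a map
$$g_m:X^{(m)}\to Y_{t_{m+1}}$$
under $A_t$ and over $X_{t_{m+1}}$. Start with $g_{-1}=a_t$. Given $g_{m-1}$,
each nondegenerate $m$-simplex of $X_t$ outside $A_t$ determines a square
from $\partial\Delta^m\to\Delta^m$ to $q_{t_m}$. Choose a lift of each at
level $t_{m+1}$. Together with $g_{m-1}$ followed by the structure map, these
lifts define $g_m$.

Since $a_s$ is a trivial cofibration and $p$ is a fibration, the given map
$A_s\to E$ extends to a map $h:Y_s\to E$ over $B$. Then $hg_n:X^{(n)}\to E$
is a map under $A_t$ and over $B$. The remaining cells of $X_t$ have
dimension greater than $n$, so it extends to a map $X_t\to E$ over $B$. This
represents the required lift.
\end{proof}

The next lemma produces both factorizations.

\begin{lemma}
\label{lem:factor}
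Let $f:X\to Y$ be a level map over an index set $I$, and let
$\nu:I\to\{-1,0,1,\dots\}$ be any function. Then $f$ is a composite of level
maps $i:X\to Z$ and $p:Z\to Y$ with the following properties.
\begin{enumerate}
\item[(a)] Each $i_t$ is injective, and $\theta_k(i_t)$ is bijective for
$0\leq k<\nu(t)$.
\item[(b)] If a map $j$ of pro-spaces has the left lifting property for all
co-$\nu(t)$-fibrations, for every $t$, then it has the left lifting property
for $p$.
\item[(c)] Each $p_t$ is a fibration, and it is a trivial fibration if $\nu$
is constantly $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the factorization has been defined at the finitely many indices
$s<t$. Use Lemma \ref{lem:ss-factor} to factor the induced map from $X_t$ as
$$X_t\xrightarrow{\ i_t\ }Z_t\xrightarrow{\ q_t\ }
M_t=Y_t\times_{\lim_{s<t}Y_s}\lim_{s<t}Z_s,$$
with $q_t$ a co-$\nu(t)$-fibration. The projections from $M_t$ define $p_t$
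and the structure maps of $Z$. This gives (a).

For (b), consider a square from $j:A\to W$ to $p$. A lift is a compatible
family of maps of pro-spaces $W\to Z_t$ under $A$ and over $Y_t$, and we
choose these inductively. The maps already chosen for $s<t$, together with
$W\to Y_t$, define a map $W\to M_t$ by (P2). With $A\to Z_t$, it forms a
square from $j$ to $q_t$. Any lift in this square serves as $W\to Z_t$.

The same induction, carried out over the finite poset $\{s\leq t\}$, shows
that $p_t$ lifts against any map of simplicial sets that lifts against all
the $q_s$. This gives (c).
\end{proof}

\begin{proposition}
\label{prop:axioms}
The classes of Definition \ref{defn:classes} satisfy the factorization and
lifting axioms. Moreover, every level map over an index set is a composite
$pi$ of level maps, with $i$ a trivial cofibration and $p$ both a fibration
and a levelwise fibration.
\end{proposition}

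\begin{proof}
Apply Lemma \ref{lem:factor} with $\nu(t)$ equal to the number of
predecessors of $t$. For each $k$ we have $\nu(t)>k$ for all large $t$, so
$\theta_k(i)$ is a pro-isomorphism. By Lemma \ref{lem:theta}, $i$ is a
trivial cofibration. By Proposition \ref{prop:key} and part (b), $p$ is a
fibration. It is a levelwise fibration by part (c).

Next apply Lemma \ref{lem:factor} with $\nu=-1$. Then $i$ is a cofibration,
and $p$ lifts against all cofibrations by Proposition \ref{prop:key} and part
(b). In particular $p$ is a fibration. It is a weak equivalence by part (c)
and Lemma \ref{lem:theta}. In view of (P1), both factorization axioms hold.

One lifting axiom is the definition of a fibration. For the other, let $f$ be
a trivial fibration, and write $f=pi$ as in the preceding paragraph. Then $i$
is a trivial cofibration by Corollary \ref{cor:we}. Lifting $i$ against $f$
exhibits $f$ as a retract of $p$, so $f$ lifts against all cofibrations.
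\end{proof}

\section{Simplicial Structure and Properness}
\label{sctn:simp}

Define $\Map(X,Y)_m=\Hom(X\times\Delta^m,Y)$. For a finite simplicial set
$K$, let $X\otimes K=X\times K$ and $Y^K$ be formed levelwise. For general
$K$, put $X\otimes K=\colim(X\times K')$ and $Y^K=\lim Y^{K'}$, where $K'$
runs over the finite subcomplexes of $K$ and the colimit and limit are taken
in $\pro\SSet$.

\begin{proposition}
\label{prop:simp}
These constructions make $\pro\SSet$ a simplicial model category.
\end{proposition}

\begin{proof}
There are natural bijections
$$\Hom(X\otimes K,Y)\cong\Hom(K,\Map(X,Y))\cong\Hom(X,Y^K).$$
For finite $K$ they follow from (P2) and the levelwise adjunction, and for
general $K$ by passing to the limit. The finite case also gives
$$\Map(X\times\Delta^m,Y)\cong\Map(X,Y)^{\Delta^m}\cong\Map(X,Y^{\Delta^m}).$$
Replacing $Y$ by $Y^{\Delta^m}$, or $X$ by $X\times\Delta^m$, in the first
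display therefore yields
$$\Map(X\otimes K,Y)\cong\Map(K,\Map(X,Y))\cong\Map(X,Y^K).$$

Fibrations and trivial fibrations of simplicial sets are detected by
inclusions $K\to L$ of finite simplicial sets. By adjunction, it remains to
show that for such an inclusion and a levelwise injection $j:A\to X$, the map
$$g:P=(X\times K)\amalg_{A\times K}(A\times L)\to X\times L$$
is a cofibration, and is trivial if $K\to L$ or $j$ is. It is a levelwise
injection, and it is a levelwise weak equivalence if $K\to L$ is trivial. If
$j$ is trivial, then so are $j\times K$ and $j\times L$ by Corollary
\ref{cor:we}. The map $A\times L\to P$ is a cobase change of the trivial
cofibration $j\times K$. Its composite with $g$ is $j\times L$, so $g$ is a
weak equivalence.
\end{proof}

\begin{proposition}
\label{prop:proper}
The model structure is proper.
\end{proposition}

\begin{proof}
A model category whose objects are all cofibrant is left proper
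\cite[13.1.3]{H}. For right properness, let $f:X\to B$ be a weak equivalence
and $E\to B$ a fibration, both represented by level maps over one index set.
By Proposition \ref{prop:axioms}, factor $E\to B$ as a trivial cofibration
$E\to Z$ followed by a levelwise fibration $Z\to B$. The lifting property
makes $E$ a retract of $Z$ over $B$. Thus $X\times_BE\to E$ is a retract of
$X\times_BZ\to Z$. The functor $\Phi$ sends the latter map to the base change
of the weak equivalence $\Phi f$ along the fibration $\Phi Z\to\Phi B$. This
is a weak equivalence because $\SSet$ is right proper. Theorem
\ref{thm:detect} and Corollary \ref{cor:we} finish the proof.
\end{proof}

\section{Failure of Cofibrant Generation}
\label{sctn:cofibgen}

\begin{proposition}
\label{prop:cofibgen}
For any set of maps $A^\alpha\to X^\alpha$ of pro-spaces, there is a map that
has the right lifting property for all of them and is not a weak equivalence.
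Hence the model structure is not cofibrantly generated.
\end{proposition}

\begin{proof}
Assume that each $X^\alpha$ is indexed by a directed set. Choose an infinite
regular cardinal $\kappa$ greater than the number of vertices of every
$X^\alpha_t$. The discrete simplicial sets
$S_\beta=\{\gamma:\beta\leq\gamma<\kappa\}$ for $\beta<\kappa$, with their
inclusions, form a pro-space $S$. No $S_\beta$ is empty, so there is no map
$\pi_0S\to\emptyset$. Thus $\emptyset\to S$ is not a weak equivalence.

Consider a map $X^\alpha\to S$, and represent its component in $S_0$ by
$X^\alpha_t\to S_0$. By regularity, the image lies below some $\beta<\kappa$.
For some $u\geq t$, the composite $X^\alpha_u\to S_0$ also factors through
$S_\beta$. So $X^\alpha_u$ is empty and $X^\alpha\cong\emptyset$. Then some
level of $A^\alpha$ is empty as well, and $A^\alpha\to X^\alpha$ is an
isomorphism. Every square from one of the given maps to $\emptyset\to S$
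therefore has a lift.
\end{proof}

\end{document}
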